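# Spectral gaps on irreducible quantum flag manifolds: a short proof, valid for all q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Ó Buachalla and Somberg proved that the Dolbeault–Dirac operator of an irreducible quantum flag manifold, twisted by a negative line module, has a spectral gap when $q$ is close to $1$. We give an elementary proof, with the same constant, which works for all $q>0$. It consists of one integration by parts, an induction in linear algebra, and the sign of one curvature coefficient. As a complement, we show that the whole quantum Fubini–Study metric is positive definite for all $q>0$.

## 1. Introduction

### Setting

Let $\Omega=\bigoplus_{0\le a,b\le n}\Omega^{a,b}$ be a differential $*$-calculus with complex structure over a $*$-algebra $B$. We omit wedge signs. Let $\kappa$ be a closed central real $(1,1)$-form, and let $\int:\Omega^{2n}\to\mathbb C$ be a closed integral, so that $\int\circ\,d=0$.

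Let $(\mathcal F,h)$ be a Hermitian holomorphic module with Chern connection $\nabla=\partial+\bar\partial$. Put
$$\mathcal A^{a,b}=\Omega^{a,b}\otimes_B\mathcal F,\qquad \{\alpha\otimes e,\beta\otimes f\}=\alpha\,h(e,f)\,\beta^* .$$
The module is *negative with constant* $\theta>0$ if $\nabla^2=\mathbf i\theta\kappa$.

A form of type $(a,b)$ and degree $m=a+b\le n$ is *primitive* if $\kappa^{n-m+1}$ annihilates it. The metric of [OB, DOS] is defined by Weil's formula. On primitive $(a,b)$-forms it gives
$$\langle\alpha,\beta\rangle=\frac{(-1)^{m(m+1)/2}\,\mathbf i^{\,b-a}}{(n-m)!}\int\{\alpha,\beta\}\,\kappa^{n-m}.\tag{1}$$
All $(0,p)$-forms are primitive, so (1) defines $\langle\cdot,\cdot\rangle$ on $\mathcal A^{0,\bullet}$, with different degrees orthogonal. We study $D=\bar\partial+\bar\partial^\dagger$ and $\Delta=D^2$ on $\mathcal A^{0,\bullet}$, and prove the following conclusion.

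> **Gap($\theta$).** Every eigenvalue of $\Delta$ on $\mathcal A^{0,p}$, $p<n$, is at least $(n-p)\theta$. Every non-zero eigenvalue on $\mathcal A^{0,n}$ is at least $\theta$. Hence every non-zero eigenvalue of $D$ has absolute value at least $\sqrt\theta$.

As in [DOS], a gap concerns non-zero eigenvalues. A kernel in degree $n$ occurs already for $\mathcal O(-2)$ on $\mathbb{CP}^1$.

### Known results

Das, Ó Buachalla and Somberg [DOS] proved the bounds $\theta$ and $\sqrt\theta$ for positive definite Kähler structures, assuming that $D$ is diagonalisable. They deduced their main theorem: the bounds hold for the line modules $\mathcal E_{-k}$, $k>0$, over every irreducible quantum flag manifold, for $q$ in some interval around $1$. Their proof uses:

1. the existence of a Kähler structure for all but finitely many $q$ [Ma];
2. positivity of its metric near $q=1$, obtained from crystal bases and perturbation;
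3. the Lefschetz $\mathfrak{sl}_2$-relations and the Nakano and Akizuki–Nakano identities [OB, OSV];
4. the Hodge decomposition [OSV];
5. negativity of $\mathcal E_{-k}$, deduced in [DKOSS] from the quantum Borel–Weil theorem.

I know of no other proof covering all these spaces. The sequel [DOS2] keeps the restriction on $q$, and positivity for all $q$ is left open in [DOS]. The cohomology of the twisted complexes has recently been computed by Tanisaki [Tan].

### Results

**Theorem A.** *For a positive definite Kähler structure with closed integral, every negative module with constant $\theta$ satisfies* Gap($\theta$).

**Theorem B.** *Let $q>0$, $q\ne1$, and let $\mathcal O_q(G/L_S)$ be an irreducible quantum flag manifold with its Heckenberger–Kolb calculus and Fubini–Study form $\kappa$. For every $k>0$, formula (1) is an inner product on $\Omega^{0,\bullet}\otimes_B\mathcal E_{-k}$, the module $\mathcal E_{-k}$ is negative with some constant $\theta_k>0$, and* Gap($\theta_k$) *holds.*

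Theorem A drops diagonalisability, and Theorem B drops the restriction to an interval. Their proofs occupy §§2–4 and use none of items 1–5. Beyond standard facts about quantum groups, they need only Takeuchi's equivalence and the description of the calculus recalled in §4.1, both of which [DOS] also uses.

The next result, proved in §5, is not needed for the gap. It settles the positivity question.

**Theorem C.** *For every $q$ as in Theorem B, $\kappa$ is a Kähler form and its metric $g_\kappa$ is positive definite on all of $\Omega$.*

The argument of §2 is in the spirit of Siu's $\partial\bar\partial$-Bochner technique [Siu]. The inequality $X\le X^2$ in §3 is modelled on Shenfeld and van Handel's proof of the Alexandrov–Fenchel inequality [SvH]. The invariance arguments of §4.2 follow [OB]. Section 5 adapts an inductive scheme from combinatorial Hodge theory [McM, EW].

## 2. Integration by parts

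To remove signs, put $\omega=\mathbf i\kappa$, $\tau=(-\mathbf i)^n\int$ and $\epsilon_m=(-1)^{m(m-1)/2}$. Negativity now reads $\nabla^2=\theta\omega$. For forms $\alpha,\beta$ of degrees $l,m$ with $l+m=2n-2r$, $r\ge0$, define
$$H(\alpha,\beta)=\epsilon_m\,\tau\big(\{\alpha,\beta\}\,\omega^r\big).$$
On primitive forms of type $(a,b)$, formula (1) becomes
$$H=(-1)^a\,(n-a-b)!\;\langle\cdot,\cdot\rangle.\tag{2}$$
Forms of types $(a,b)$ and $(a',b')$ are $H$-orthogonal unless $a-b=a'-b'$. Moreover, whenever both sides are defined,
$$H(\omega\alpha,\beta)=H(\alpha,\beta),\qquad H(\nabla\alpha,\beta)=H(\alpha,\nabla\beta).\tag{3}$$
The first identity is clear. For the second, multiply
$$d\{\alpha,\beta\}=\{\nabla\alpha,\beta\}+(-1)^l\{\alpha,\nabla\beta\}$$
by the appropriate power of $\omega$ and apply $\tau$. The left side gives zero. The signs agree because here $l+m$ is odd and $\epsilon_{m+1}=(-1)^m\epsilon_m$.

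**Proposition 1.** *Suppose that $\nabla^2=\theta\omega$ with $\theta>0$, and that:*

- **(P0)** *for $p\le n$, $H$ is an inner product on $\mathcal A^{0,p}$, and $\omega^{n-p}\mathcal A^{0,p}=\mathcal A^{n-p,n}$;*
- **(P1)** *for $p<n$, $H(\gamma,\gamma)\le0$ for every primitive $\gamma\in\mathcal A^{1,p}$.*

*Then $\bar\partial$ has an adjoint on $\mathcal A^{0,\bullet}$, and* Gap($\theta$) *holds.*

*Proof.* Let $\alpha\in\mathcal A^{0,p}$. By (P0) we can write $\omega^{n-p}\partial\alpha=\omega^{n-p+1}\beta$ with $\beta\in\mathcal A^{0,p-1}$. (For $p=0$ both sides are zero.) For all $\beta'\in\mathcal A^{0,p-1}$, (3) gives
$$H(\beta,\beta')=H(\partial\alpha,\beta')=H(\alpha,\bar\partial\beta').$$
So the adjoint exists, and $\bar\partial^\dagger\alpha=(n-p+1)\beta$. In particular, if $\bar\partial^\dagger\alpha=0$ then $\partial\alpha$ is primitive. In that case, for $p<n$, (3) and (P1) give
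$$\theta H(\alpha,\alpha)=H(\nabla^2\alpha,\alpha)=H(\nabla\alpha,\nabla\alpha)=H(\partial\alpha,\partial\alpha)+H(\bar\partial\alpha,\bar\partial\alpha)\le H(\bar\partial\alpha,\bar\partial\alpha).$$
By (2), this says that $\|\bar\partial\alpha\|^2\ge(n-p)\theta\|\alpha\|^2$.

The operator $\Delta$ preserves degree, so let $\Delta\alpha=\lambda\alpha$ with $0\neq\alpha\in\mathcal A^{0,p}$. If $\bar\partial^\dagger\alpha=0$, then $\lambda\|\alpha\|^2=\|\bar\partial\alpha\|^2$. Hence $\lambda\ge(n-p)\theta$ when $p<n$, and $\lambda=0$ when $p=n$. Otherwise $\bar\partial^\dagger\alpha$ is a $\lambda$-eigenvector of degree $p-1$ annihilated by $\bar\partial^\dagger$, and so $\lambda\ge(n-p+1)\theta$. ∎

*Proof of Theorem A.* The surjectivity in (P0) is part of the definition of a Kähler structure. The signs in (P0) and (P1) follow from (2), since $\langle\cdot,\cdot\rangle$ is an inner product. ∎

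## 3. Positivity in types $(0,p)$ and $(1,p)$

This section is finite-dimensional linear algebra. Let $\Lambda$ be a bigraded algebra with an antilinear involution $\sharp$ that reverses products. Suppose it is generated by $y_1,\dots,y_n\in\Lambda^{0,1}$ and $x_i=y_i^\sharp\in\Lambda^{1,0}$. Write $Y=\Lambda^{0,\bullet}$, and assume:

- **(L1)** $Y$ is a quadratic algebra, $\dim Y^p=\binom np$, and the product $Y^p\times Y^{n-p}\to Y^n$ is a perfect pairing.
- **(L2)** Multiplication $Y\otimes Y^\sharp\to\Lambda$ is bijective.
- **(L3)** $x_iy_j\in\mathbb R_{<0}\,y_jx_i+\operatorname{span}\{y_kx_l:k<j,\ l<i\}$.
- **(L4)** $\omega=\sum_iy_ix_i$ is central.

For a word $K$ in $\{1,\dots,n\}$, let $y_K$ be the corresponding product. Centrality gives $\omega^m=\sum_iy_i\omega^{m-1}x_i$, and hence $\omega^m=\sum_{|K|=m}y_Ky_K^\sharp$. Fix $0\ne v\in Y^n$, and for $\alpha\in Y^p$ and $|K|=n-p$ write $\alpha y_K=c_Kv$. Then
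$$\alpha\alpha^\sharp\omega^{n-p}=\sum_K(\alpha y_K)(\alpha y_K)^\sharp=\Big(\sum_K|c_K|^2\Big)vv^\sharp .\tag{4}$$
The coefficient is positive for $\alpha\neq0$ by (L1), and $vv^\sharp\ne0$ by (L2). Taking $\alpha=1$ shows that $\omega^n$ is a positive multiple of $vv^\sharp$.

Define $\tau:\Lambda^{n,n}\to\mathbb C$ by $\tau(\omega^n)=n!$, and put $H(\alpha,\beta)=\tau(\alpha\beta^\sharp\omega^r)$, with $r$ as in §2. This form is Hermitian. By (4), **$H$ is positive definite on each $Y^p$**. When $r\ge1$ we also have
$$H(\alpha,\beta)=H(\alpha\omega,\beta)=\sum_jH(\alpha y_j,\beta y_j).\tag{5}$$

Define an $n^2\times n^2$ matrix $T$ by $x_iy_j=\sum_{k,l}T_{ik,jl}\,y_kx_l$.

**Lemma 2.** *The matrix $T$ is Hermitian, with spectrum in $(-\infty,0]\cup\{1\}$. Defining relations for $Y$ are*
$$\sum_{i,k}y_iy_k\,T_{ik,jl}=y_jy_l\qquad(1\le j,l\le n).\tag{6}$$

*Proof.* Applying $\sharp$ to the definition shows that $T$ is Hermitian. Comparing the coefficients of $x_l$ in $\omega y_j=y_j\omega$ gives (6). So the columns of $1-T$ are quadratic relations of $Y$, and $\operatorname{rank}(1-T)\le n^2-\binom n2$. Thus the eigenvalue $1$ has multiplicity at least $\binom n2$.

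By (L3), $T_{ik,jl}\ne0$ forces $k\le j$ and $l\le i$. If also $i\le k$ and $j\le l$, then all four indices are equal and the entry is negative. So $T$ is negative semidefinite on the coordinate subspace indexed by the pairs $i\le k$, which has codimension $\binom n2$. Therefore $T$ has at most $\binom n2$ positive eigenvalues.

It follows that all positive eigenvalues equal $1$ and that the rank bound is an equality. Hence (6) spans all the quadratic relations. ∎

**Proposition 3.** *Let $p<n$ and $\gamma\in\Lambda^{1,p}$. If $H(\gamma,Y^{p-1})=0$, then $H(\gamma,\gamma)\le0$. In particular, this holds if $\gamma\omega^{n-p}=0$.*

*Proof.* Every $\gamma\in\Lambda^{1,p}$ is uniquely $\sum_i\alpha_ix_i$ with $\alpha_i\in Y^p$. Define an inner product and a self-adjoint operator $X$ on $\Lambda^{1,p}$ by
$$(\gamma|\gamma')=\sum_iH(\alpha_i,\alpha_i'),\qquad (X\gamma|\gamma')=H(\gamma,\gamma').$$
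Put $a_{ik}=\alpha_iy_k\in Y^{p+1}$. By (5) and the definition of $T$,
$$(\gamma|\gamma)=\sum_{i,k}H(a_{ik},a_{ik}),\qquad (X\gamma|\gamma)=\sum_{i,k,j,l}T_{ik,jl}\,H(a_{ik},a_{jl}).\tag{7}$$
Hence $X\le1$ by Lemma 2.

*Step 1: the fixed vectors of $X$ lie in $Y^{p-1}\omega$.* If $X\gamma=\gamma$, then (7) and $T\le1$ give $\sum_{i,k}a_{ik}T_{ik,jl}=a_{jl}$. These are the defining relations (6). So $y_iy_K\mapsto\alpha_iy_K$, for $|K|=n-p$, is a well-defined linear map $Y^{n-p+1}\to Y^n$. By (L1) it is left multiplication by some $\beta\in Y^{p-1}$, with $\beta=0$ if $p=0$. By (L1) again, $\alpha_i=\beta y_i$. Thus $\gamma=\beta\omega$.

Now suppose that $H(\gamma,Y^{p-1})=0$. For every fixed vector $\eta$ we get $(\gamma|\eta)=H(\gamma,\eta)=0$. So the proposition holds for $p$ as soon as $X$ has no eigenvalue in $(0,1)$.

*Step 2: $X$ has no eigenvalue in $(0,1)$.* We use descending induction on $p$. For $p=n-1$, the map $\gamma\mapsto(a_{ik})$ is a bijection onto $(Y^n)^{n^2}$ by (L1). By (7), $X$ then has the same spectrum as $T$.

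Let $p<n-1$, and let $(\beta_r)$ be an $H$-orthonormal basis of $Y^p$. For $\delta\in\Lambda^{1,p+1}$, apply the case $p+1$ of the proposition to $\delta-\sum_rH(\delta,\beta_r)\beta_r\omega$. This gives
$$H(\delta,\delta)\le\sum_r|H(\delta,\beta_r)|^2 .$$
The elements $\beta_rx_j$ form an orthonormal basis for $(\cdot|\cdot)$. Therefore, by (5),
$$(X\gamma|\gamma)=\sum_jH(\gamma y_j,\gamma y_j)\le\sum_{j,r}|H(\gamma y_j,\beta_r)|^2=\sum_{j,r}|H(\gamma,\beta_rx_j)|^2=(X\gamma|X\gamma).$$
Thus $X\le X^2$, which excludes eigenvalues in $(0,1)$. ∎

## 4. Proof of Theorem B

### 4.1 The calculus

Let $\alpha_s$ be the simple root omitted from $S$, and $\varpi$ its fundamental weight. Put $A=\mathcal O_q(G)$ and $B=\mathcal O_q(G/L_S)$. Let $\mathbf h$ be the Haar state, $\varepsilon$ the counit, $B^+=B\cap\ker\varepsilon$, and $\pi:A\to\mathcal O_q(L_S)$ the restriction map.

Choose an orthonormal weight basis $(v_i)$ of $V_\varpi$, with $v_0$ highest, dual basis $(f_i)$ and matrix coefficients $u_{ij}$. Let $v_1,\dots,v_n$ be the basis vectors of weight $\varpi-\mu$, where $\mu$ runs over the positive roots involving $\alpha_s$. Number them so that a higher weight has a larger index. Put $z_{ij}=u_{i0}u_{j0}^*\in B$.

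The Heckenberger–Kolb calculus $\Omega$ is a covariant $*$-calculus [HK; Ma, Theorem 4.2]. (The verification in [Ma] is written for $q<1$ and is the same for $q>1$.) We use the following description from [HK, §§3.2–3.3], especially Propositions 3.6, 3.7 and 3.11.

**(F1)** We have $B^+\Omega=\Omega B^+$. So $\Lambda=\Omega/B^+\Omega$ is an algebra, and the quotient map $[\,\cdot\,]$ restricts to $\varepsilon$ on $B$.

**(F2)** The elements $x_i=[\partial z_{i0}]$ and $y_i=[\bar\partial z_{0i}]=x_i^*$, $1\le i\le n$, are bases of the mutually dual simple $U_q(\mathfrak l_S)$-modules $\Lambda^{1,0}$ and $\Lambda^{0,1}$. For $b\in B$, we have $[\partial b]=0$ if and only if $b$ vanishes on all the root vectors $F_\mu$, with $\mu$ as above. The same holds for $\bar\partial$ and the $E_\mu$.

**(F3)** Multiplication $\Lambda^{\bullet,0}\otimes\Lambda^{0,\bullet}\to\Lambda$ is bijective. The algebra $Y=\Lambda^{0,\bullet}$ is quadratic. It has a filtration whose associated graded algebra is a skew exterior algebra on the $y_i$: they square to zero and anticommute up to powers of $q$.

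**(F4)** If the braiding is written $\hat R(v_l\otimes f_m)=\sum R^{ij}_{lm}\,f_i\otimes v_j$, then
$$y_ix_j=-q^{(\varpi,\varpi)-(\alpha_s,\alpha_s)}\sum_{l,m=1}^nR^{ij}_{lm}\,x_ly_m .$$

We also use Takeuchi's theorem [Tak]: the functor $M\mapsto M/B^+M$ is an equivalence from covariant $B$-modules to $\mathcal O_q(L_S)$-comodules. Its unit embeds $M$ in $A\otimes M/B^+M$ by $\iota(m)=m_{(-1)}\otimes[m_{(0)}]$. For $M=\Omega$, this is a $*$-homomorphism $\Omega\to A\otimes\Lambda$. It identifies the coinvariant forms with the elements $1\otimes\lambda$, where $\lambda\in\Lambda$ is invariant.

### 4.2 Conditions (L1)–(L4) and the integral

Put $\alpha^\sharp=\epsilon_m\alpha^*$ in degree $m$. This involution reverses products.

The pairing in (L1) is perfect in a skew exterior algebra. By (F3) and passage to leading terms, it is perfect in $Y$ (compare [KT, Proposition 4.11]).

The braiding is triangular: $R^{ij}_{ji}>0$, and every other non-zero $R^{ij}_{lm}$ in (F4) has $l<j$ and $m<i$. Inverting this triangular system gives (L3). So $\Lambda=YY^\sharp$, and (L2) follows by counting dimensions.

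The weights of $\Lambda^{a,b}$ have $\alpha_s$-coefficient $\pm(a-b)$. Hence *there are no non-zero coinvariant forms of type $(a,b)$ with $a\ne b$*. By Schur's lemma, the invariants in $\Lambda^{1,1}$ form a line. This line contains $\sum y_ix_i$, because the $x_i$ transform by the unitary matrix $(\pi(u_{ij}u_{00}^*))_{i,j=1}^n$.

Write $\omega$ both for $\sum y_ix_i$ and for the corresponding coinvariant form. Then $d\omega$ is a coinvariant $3$-form, so $d\omega=0$. Since $\iota(\omega)=1\otimes\omega$ commutes with $\iota(b)=b\otimes1$, the form $\omega$ commutes with $B$. Differentiating shows that it commutes with $dB$. So $\omega$ is central, which gives (L4).

The Fubini–Study form is the real coinvariant form $\kappa=-\mathbf i\omega$. Such a form is unique up to a real factor. Its sign is forced by positivity on $1$-forms, and a positive rescaling divides $\Delta$ and $\theta_k$ by the same number. So this normalisation loses nothing.

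By §3, $\Omega^{2n}=B\omega^n$. The integral is $\int b\kappa^n=n!\,\mathbf h(b)$, so the functional $\tau$ of §2 is $(\mathbf h\otimes\tau)\circ\iota$. The functional $\int\circ\,d$ is invariant, so it factors through the projection of $\Omega^{2n-1}$ onto its coinvariants. These are zero, so the integral is closed.

### 4.3 Conditions (P0) and (P1)

The module $\mathcal E=\mathcal E_{-k}$ consists of the elements of $A$ on which $U_q(\mathfrak l_S)$ acts by the character of weight $-k\varpi$. Its metric is $h(e,f)=ef^*$.

Takeuchi's embedding of $\mathcal A=\Omega\otimes_B\mathcal E$ in $A\otimes\Lambda$ is $\alpha\otimes e\mapsto\iota(\alpha)(e\otimes1)$. Under it, $\omega$ acts as $1\otimes\omega$, and $H$ is the restriction of
$$(a\otimes\lambda,\ a'\otimes\lambda')\longmapsto\mathbf h(aa'^*)\,H(\lambda,\lambda').$$
The first factor is an inner product. So (4) gives the positivity in (P0), and Proposition 3 gives (P1).

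Finally, $\omega^{n-p}:Y^p\to\Lambda^{n-p,n}$ is injective by (4), hence bijective by dimension. Takeuchi's equivalence then gives the surjectivity in (P0).

### 4.4 The curvature

Let $W$ be the simple module of lowest weight $-k\varpi$. Choose an orthonormal weight basis $(w_j)$ with $w_0$ lowest, and let $(w^j)$ be the dual basis. The matrix coefficients $t_j(Z)=w^j(Zw_0)$ lie in $\mathcal E$. They satisfy $\sum_jt_j^*t_j=1$ and $\varepsilon(t_j)=\delta_{j0}$. Define
$$\nabla e=\sum_jd(et_j^*)\otimes t_j .$$
This is a covariant connection. It is Hermitian because
$$d(ef^*)=\sum_j\big(d(et_j^*)\,t_jf^*+et_j^*\,d(t_jf^*)\big).$$
The holomorphic structure of $\mathcal E$ is, by definition, its unique covariant $(0,1)$-connection. So $\nabla$ is the Chern connection.

The curvature is a covariant module map $\mathcal E\to\Omega^2\otimes_B\mathcal E$, and the invariants of $\Lambda^2$ are $\mathbb C\omega$. Hence there is a scalar $\theta_k$ with
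$$\theta_k\,\omega\otimes e=\nabla^2e=-\sum_{j,l}d(et_j^*)\,d(t_jt_l^*)\otimes t_l .$$
Take $e=t_0$ and apply $[\,\cdot\,]\otimes\varepsilon$. With $b_j=t_0t_j^*$ and $\xi_j=[db_j]$, we get
$$\theta_k\,\omega=-\sum_j\xi_j\xi_j^\sharp\quad\text{in }\Lambda.\tag{8}$$

The number $b_j(Z)$ is the coefficient of $w_0\otimes w^j$ in $Z(w_0\otimes w^0)$. The vector $w_0\otimes w^j$ has weight $\le0$, so $b_j(E_\mu)=0$. By (F2), every $\xi_j$ lies in $\Lambda^{1,0}$.

Moreover, $F_s(w_0\otimes w^0)$ is a non-zero multiple of $w_0\otimes F_sw^0$. This vector is non-zero, because $w^0$ has highest weight $k\varpi$ with $k>0$. So some $\xi_j$ is non-zero.

Let $i$ be the largest index such that $x_i$ occurs in some $\xi_j$, and let $c_j$ be its coefficient in $\xi_j$. By (L3), comparing the coefficients of $y_ix_i$ in (8) gives
$$\theta_k=-T_{ii,ii}\sum_j|c_j|^2>0 .$$
All the hypotheses of Proposition 1 hold, and Theorem B follows. ∎

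**Remark.** The non-vanishing of even de Rham cohomology in [DOS] also follows for all $q$. If $\omega^j$ were exact for some $j\le n$, then $\omega^n$ would be exact, contradicting $\tau(\omega^n)=n!$.

## 5. Complement: proof of Theorem C

For $a+b\le n$, let $P^{a,b}\subset\Lambda^{a,b}$ be the primitive subspace. We show that, for all $q$,
$$\omega^{n-a-b}:\Lambda^{a,b}\to\Lambda^{n-b,n-a}\ \text{is bijective},\qquad(-1)^aH>0\ \text{on }P^{a,b}.\tag{9}$$

*Duality.* Let $0\ne\gamma\in\Lambda^{a,b}$, with $a,b$ arbitrary. By (L1) and the factorisations $\Lambda=Y^\sharp\otimes Y=Y\otimes Y^\sharp$, some $\gamma y_j$ is non-zero if $b<n$, and some $\gamma x_j$ is non-zero if $a<n$. So the pairing $\tau(\gamma\delta)$ is perfect. For $a+b\le n$, the radical of $H$ on $\Lambda^{a,b}$ is therefore $\ker\omega^{n-a-b}$.

*Continuity.* The unitary modules $V_\varpi$, $q\in(0,\infty)$, can be realised on one weight-graded Hilbert space so that the generators and the braiding depend continuously on $q$, with the braiding equal to the flip at $q=1$ (see [NT]). By (F4), $T$ is then continuous in $q$.

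By Lemma 2 and (L2), $\Lambda$ is presented by the relations defining $T$, the relations (6), and their images under $\sharp$. At $q=1$ these present the ordinary exterior algebra. The relations are continuous in $q$, and $\dim\Lambda^{a,b}=\binom na\binom nb$ is constant. So the spaces $\Lambda^{a,b}$ form vector bundles over $(0,\infty)$, on which the product, $\sharp$ and $H$ are continuous. At $q=1$, (9) is the classical Lefschetz and Hodge–Riemann theorem for a Hermitian vector space [Huy, §1.2].

*Induction on $\ell=a-b$.* Assume (9), for all $q$, in all types with $a-b=\ell-1$. This assumption is vacuous for $\ell=-n$. Let $a-b=\ell$, and suppose that $\gamma\in\Lambda^{a,b}$ satisfies $\gamma\omega^{n-a-b}=0$.

If $a+b=n$, then $\gamma=0$. Otherwise each $\gamma y_j$ lies in $P^{a,b+1}$, where $H$ is definite, and
$$0=H(\gamma,\gamma)=\sum_jH(\gamma y_j,\gamma y_j).$$
So all the $\gamma y_j$ vanish, and again $\gamma=0$. By dimension, the first half of (9) holds whenever $a-b=\ell$.

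Consequently $H$ is non-degenerate on $\Lambda^{a,b}$, and $\Lambda^{a,b}=P^{a,b}\oplus\omega\Lambda^{a-1,b-1}$ is an $H$-orthogonal decomposition. So the spaces $P^{a,b}$ form a subbundle on which $H$ is non-degenerate for every $q$. Its signature is constant, hence equal to the signature at $q=1$. This proves (9).

*Conclusion.* By Takeuchi's equivalence, the first half of (9) says that $\kappa$ is a Kähler form. By Weil's formula, the Lefschetz summands $\kappa^jP^{a,b}$ of $\Lambda$ are orthogonal for the induced metric, and
$$g_\kappa(\kappa^j\gamma,\kappa^j\gamma)=\frac{j!}{(n-a-b-j)!}\,(-1)^aH(\gamma,\gamma)\qquad(\gamma\in P^{a,b}).$$
So $g_\kappa$ induces an invariant inner product on $\Lambda$.

Let $(e_i)$ be an orthonormal basis of $\Lambda$. It transforms by a unitary matrix, which is a diagonal block of $\pi(U)$ for some unitary corepresentation $U$ of $A$. For $0\neq\alpha\in\Omega$, write $\iota(\alpha)=\sum a_i\otimes e_i$. The elements $b_r=\sum_ia_iU_{ri}^*$ lie in $B$, and
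$$g_\kappa(\alpha,\alpha)=\sum_ia_ia_i^*=\sum_rb_rb_r^*\neq0 .$$
Thus $g_\kappa$ is positive definite. ∎

## References

- **[DOS]** B. Das, R. Ó Buachalla, P. Somberg, *Spectral gaps for twisted Dolbeault–Dirac operators over the irreducible quantum flag manifolds*, arXiv:2206.10719.
- **[DOS2]** B. Das, R. Ó Buachalla, P. Somberg, *Compact quantum homogeneous Kähler spaces*, J. Noncommut. Geom.; arXiv:1910.14007.
- **[DKOSS]** F. Díaz García, A. Krutov, R. Ó Buachalla, P. Somberg, K. Strung, *Positive line modules over the irreducible quantum flag manifolds*, arXiv:1912.08802.
- **[EW]** B. Elias, G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).
- **[HK]** I. Heckenberger, S. Kolb, *De Rham complex for quantized irreducible flag manifolds*, J. Algebra 305 (2006); arXiv:math/0307402.
- **[Huy]** D. Huybrechts, *Complex Geometry: An Introduction*, Springer, 2005.
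- **[KT]** U. Krähmer, M. Tucker-Simmons, *On the Dolbeault–Dirac operator of quantized symmetric spaces*, Trans. London Math. Soc. 2 (2015).
- **[Ma]** M. Matassa, *Kähler structures on quantum irreducible flag manifolds*, J. Geom. Phys. 145 (2019); arXiv:1901.09544.
- **[McM]** P. McMullen, *On simple polytopes*, Invent. Math. 113 (1993).
- **[NT]** S. Neshveyev, L. Tuset, *K-homology class of the Dirac operator on a compact quantum group*, Doc. Math. 16 (2011).
- **[OB]** R. Ó Buachalla, *Noncommutative Kähler structures on quantum homogeneous spaces*, Adv. Math. 322 (2017).
- **[OSV]** R. Ó Buachalla, J. Šťovíček, A.-C. van Roosmalen, *A Kodaira vanishing theorem for noncommutative Kähler structures*, arXiv:1801.08125.
- **[Siu]** Y.-T. Siu, *Complex-analyticity of harmonic maps, vanishing and Lefschetz theorems*, J. Differential Geom. 17 (1982).
- **[SvH]** Y. Shenfeld, R. van Handel, *Mixed volumes and the Bochner method*, Proc. Amer. Math. Soc. 147 (2019); arXiv:1811.08710.
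- **[Tak]** M. Takeuchi, *Relative Hopf modules—equivalences and freeness criteria*, J. Algebra 60 (1979).
- **[Tan]** T. Tanisaki, *Differential calculus on quantized irreducible flag manifolds*, arXiv:2609.13687.
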